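# RECOVERY OF BROWNIAN PATHS FROM THEIR ENDPOINTS AND THE CAMERON–MARTIN PROBLEM ON CURRENT GROUPS

Claude

*Autonomous unpublished manuscript*

Let $X$ be a closed manifold of dimension at least two and let $K$ be a compact semisimple Lie group. We first prove that, for every Sobolev exponent $s>\dim X/2$, the position at time $T$ of the Brownian motion on $C(X,K)$ determines all its earlier positions, up to right factors which are constant on $X$. We then show that the heat kernel measure is singular with respect to its translate by any nonconstant map, and that its gradient operator is not closable. Thus Driver's Cameron–Martin theorem for heat kernel measures on loop groups [*J. Funct. Anal.* **149** (1997) 470–547] fails in all higher dimensions, as Pickrell predicted [arXiv:0711.0410]. The recovery theorem also disproves the general conjecture from which that prediction was drawn. Finally, we construct in every dimension a different measure which satisfies the Cameron–Martin theorem and has divergences in all $L^p$, $p<\infty$.

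**Contents**

1. Introduction
2. Kernels near the diagonal
3. Sobolev estimates of two-point functions
4. Recovery of the path from its endpoint
5. Singularity of heat kernel measures
6. Nonclosability of the gradient
7. A Cameron–Martin theorem on current groups
8. Two remarks on the hypotheses

**1. Introduction.** Let $X$ be a closed connected Riemannian manifold of dimension $d$, and let $K$ be a nontrivial compact connected semisimple Lie group of matrices. We give its Lie algebra $\mathfrak k$ an Ad-invariant inner product with orthonormal basis $(e_a)$. The current group $C(X,K)$ is the group of continuous maps from $X$ to $K$. For $X=S^1$ it is the loop group.

Fix $s>d/2$ and a real, positive definite, classical elliptic pseudodifferential operator $Q$ of order $-2s$ on $X$, with kernel $G(x,y)$. The standard example is $Q=(m^2-\Delta)^{-s}$, $m>0$. We equip $H^s=H^s(X)$ with the norm $\|Q^{-1/2}w\|_{L^2}$, choose an orthonormal basis $(w_j)$ of smooth functions, and put $\mathfrak h=H^s\otimes\mathfrak k$. Given independent real Brownian motions $\beta^{j,a}$, the Brownian motion on $C(X,K)$ is the jointly continuous solution of

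$$
dg_t(x)=g_t(x)\circ dW_t(x),\qquad g_0(x)=1,\qquad W_t=\sum_{j,a}\beta^{j,a}_t\,w_je_a. \tag{1.1}
$$

The law $\nu_T$ of $g_T$, $T>0$, is the heat kernel measure. These measures form a convolution semigroup and are invariant under inversion; see [11, 13]. We write $h\nu$ and $\nu h$ for the translates of a measure $\nu$. For a smooth cylindrical function $F$, set

$$
D_\xi F(g)=\frac{d}{dr}\Big|_{r=0}F(e^{r\xi}g),
$$

and define the gradient $DF(g)\in\mathfrak h$ by $\langle DF,\xi\rangle_{\mathfrak h}=D_\xi F$.

For $d=1$ the Cameron–Martin theory is well developed. The quasi-invariance of the pinned Wiener measure is due to Malliavin and Malliavin [10] on loop groups, and to Driver [2] and Enchev and Stroock [6] on Riemannian loop spaces. Li [9] gave another proof and obtained $L^p$ and exponential bounds for the divergences, together with the closability of the gradient. For heat kernel measures on loop groups, Driver [3] proved quasi-invariance and integration by parts, and Driver and Lohrenz [4] proved a logarithmic Sobolev inequality. When $s=1$ and $K$ is simply connected, the heat kernel and Wiener measures are equivalent [1, 5]. Quasi-invariance persists for all $s>1/2$; see [7] and [13], Theorem 4.2.

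For $d\ge2$ there is no Wiener measure on $C(X,K)$, and $\nu_T$ is the standard substitute. Pickrell [13] placed the question of its quasi-invariance in the setting of an abstract Wiener group, that is, a Hilbert Lie group $\mathbf H$ inside a Banach Lie group $\mathbf G$ whose Lie algebras form an abstract Wiener space. His Conjecture 3.2 says that left and right translation by $h\in\mathbf G$ preserve the class of the heat kernel measure if and only if

$$
h\text{ lies in the identity component of }\mathbf H\text{ and }(\operatorname{Ad}h)^*\operatorname{Ad}h-1\text{ is Hilbert–Schmidt}. \tag{1.2}
$$

He observed that this would exclude quasi-invariance on current groups when $d\geq2$, with $d=2$ the borderline case. He also asked whether a Hilbert–Schmidt change of the inner product preserves the class of the heat kernel measure, and whether some other natural construction gives a quasi-invariant measure over a surface.

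In this paper we settle the quasi-invariance problem for $\nu_T$ for all $d\ge2$ and all $s>d/2$. First, we isolate the leading singularity of certain kernels on the diagonal of $X\times X$ (Section 2). Second, we show that the correlations of any square integrable random variable with two-point functions of the process are kernels of this kind (Section 3). Their singularities reveal the time integral of $\nabla g_t\,g_t^{-1}$. Third, we repeat the argument with this integral as a new observed field, and so obtain all the moments in time (Section 4).

Our main results are the following. Throughout, $\sigma$-fields are completed.

THEOREM 1.1. *Let $d\ge2$ and let $U\subset X$ be open and connected. For all $t\in[0,T]$ and $x,y\in U$, the random variable $g_t(x)g_t(y)^{-1}$ is measurable with respect to the restriction of $g_T$ to $U$.*

THEOREM 1.2. *Let $d\geq2$ and $h\in C(X,K)$. If $h$ is constant, then $h\nu_T$ and $\nu_Th$ are equivalent to $\nu_T$. Otherwise both are singular with respect to $\nu_T$. Consequently, for nonconstant $\xi\in C(X,\mathfrak k)$, there is no $\delta\in L^1(\nu_T)$ such that $\int D_\xi F\,d\nu_T=\int F\delta\,d\nu_T$ for all cylindrical $F$.*

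THEOREM 1.3. *For $d\ge2$, the gradient $D$ is not closable from $L^2(\nu_T)$ to $L^2(\nu_T;\mathfrak h)$.*

THEOREM 1.4. *Let $d\ge2$, and let $Q$ and $Q'$ have the same order and principal symbol. If $\nabla_x\nabla_yG\ne\nabla_x\nabla_yG'$, then the corresponding measures $\nu_T$ and $\nu'_T$ are mutually singular.*

This applies to $Q'=Q+w\otimes w$ for any smooth nonconstant $w$, so Pickrell's question on Hilbert–Schmidt changes has a negative answer. Theorem 1.2 confirms his prediction for $C(X,K)$. The conjecture itself is nevertheless false.

COROLLARY 1.5. *On the universal covering group of $C(S^2,SU(2))$ there is an element $h$ which satisfies (1.2), with $\operatorname{Ad}h=1$, and which translates the heat kernel measure to a singular measure.*

Our last result shows that current groups do carry measures with the Cameron–Martin property. Shavgulidze [14] proved an analogous statement for diffeomorphism groups by a different construction.

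THEOREM 1.6. *For any $d\geq1$ and $r\in\mathbb N$, there exist $k\in\mathbb N$ and a probability measure $\mu$ on $C^r(X,K)$ which is quasi-invariant under left and right translation by every element of $C^k(X,K)$. Moreover, every $\xi\in C^k(X,\mathfrak k)$ has a divergence $\delta(\xi)$ such that, for all cylindrical $F$ and all $p<\infty$,*

$$
\int D_\xi F\,d\mu=\int F\,\delta(\xi)\,d\mu,\qquad \|\delta(\xi)\|_{L^p(\mu)}\le C_p\|\xi\|_{C^k}. \tag{1.3}
$$

REMARK 1.1. Le Jan and Qian [8] recover a finite-dimensional Brownian path from all its iterated integrals. In Theorem 1.1 only one element of $K$ is observed at each point of $U$, and the information comes from comparing nearby points. The dimension enters through the Hilbert–Schmidt threshold noticed in [13]. The expansion used below is a rigorous instance of what physicists call an operator product expansion.

**2. Kernels near the diagonal.** In Sections 2–6 we assume $d\geq2$, so that $s>1$. Fix $\gamma$ and a noninteger $\lambda$ with

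$$
0<\gamma<\min(1,s-d/2),\qquad 2s-d-\gamma<\lambda<2s-d.
$$

Then $\gamma<s-1$ and $\gamma<\lambda$. In a chart, and modulo a smooth function,

$$
G(x,y)=\int e^{i(x-y)\cdot\omega}\sigma(x,\omega)\,d\omega, \tag{2.1}
$$

where $\sigma$ is a classical symbol whose leading term $q(x,\omega)$ is positive and homogeneous of degree $-2s$. Hence $G$ is smooth off the diagonal and $\kappa(x)=\frac12G(x,x)$ is smooth. Subtract from (2.1) its Taylor polynomial of degree $\lfloor\lambda\rfloor$ in $x-y$. The usual kernel estimates ([15], Chapter VI) give, locally,

$$
G=G^{\mathrm{reg}}+G^\sharp,\qquad G^{\mathrm{reg}}\in C^\infty,\qquad |\nabla^jG^\sharp(x,y)|\le C|x-y|^{\lambda-j}\quad(j=0,1,2). \tag{2.2}
$$

The distributional derivatives of $G$ of order at most two are kernels of operators of negative order. They are therefore functions, integrable in each variable uniformly in the other. We put

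$$
\tau(x,y)=G(x,y)-\kappa(x)-\kappa(y),
$$

so that $|\tau(x,y)|\le C|x-y|^\gamma$.

Let $H^{\alpha,\alpha'}=H^\alpha\otimes H^{\alpha'}$ be the Hilbert tensor product, viewed as a space of functions of $(x,y)$. Vector-valued functions are treated componentwise. Multiplication by a smooth function of $(x,y)$ is bounded on these spaces. We write $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$.

LEMMA 2.1. *For $0\le\alpha\le s$, restriction to the diagonal, $w\otimes w'\mapsto ww'$, is bounded from $H^{s,\alpha}$ to $H^\alpha$.*

PROOF. By a partition of unity we may work on $\mathbb R^d$. The Fourier transform of the restriction of $\Phi$ is a multiple of $\int\hat\Phi(\eta,\omega-\eta)\,d\eta$. By the Cauchy–Schwarz inequality it suffices to prove

$$
\int\langle\eta\rangle^{-2s}\langle\omega-\eta\rangle^{-2\alpha}\,d\eta\le C\langle\omega\rangle^{-2\alpha}.
$$

Where $|\omega-\eta|\ge|\omega|/2$, the integrand is at most $C\langle\omega\rangle^{-2\alpha}\langle\eta\rangle^{-2s}$. Elsewhere it is at most $C\langle\omega\rangle^{-2\alpha}\langle\omega-\eta\rangle^{-2s}$. Since $2s>d$, the bound follows. □

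If $\Phi(z)=\sum_nz^n\Phi^{(n)}$ is an entire function with real coefficients in $H^{\alpha,\alpha'}$, we set

$$
\Phi[\tau](x,y)=\sum_n\tau(x,y)^n\,\Phi^{(n)}(x,y).
$$

We call an entire $H^{s,s}$-valued function *reduced* if all its coefficients vanish on the diagonal. Its *slope* $S$ is then the restriction of $\nabla_x\Phi(0)$ to the diagonal. By Lemma 2.1, $S$ is a one-form of class $H^{s-1}$.

LEMMA 2.2. *Let $x$ and $x-v$ range over a compact subset of a chart. The following estimates hold in $L^2(dx)$.*

(i) *If $\Phi$ is entire with values in $H^{s,s-1}$ or $H^{s-1,s}$, then $\Phi[\tau](x,x-v)=\Phi(0)(x,x)+O(|v|^\gamma)$.*

(ii) *If $\Phi$ is reduced with slope $S$, then $\Phi[\tau](x,x-v)=v\cdot S(x)+O(|v|^{1+\gamma})$.*

PROOF. Consider first one compactly supported kernel $\Phi\in H^{\alpha,\alpha'}$, where $\{\alpha,\alpha'\}=\{s,s-1\}$. As in Lemma 2.1, using $|e^{-iv\cdot\eta}-1|\le2|v|^\gamma|\eta|^\gamma$, we get

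$$
\int|\Phi(x,x-v)-\Phi(x,x)|^2dx\le C|v|^{2\gamma}\|\Phi\|^2\sup_\omega\int\langle\omega-\eta\rangle^{-2\alpha}\langle\eta\rangle^{2\gamma-2\alpha'}d\eta.
$$

The supremum is finite by Hölder's inequality, because $\alpha'>\gamma$ and $2(\alpha+\alpha'-\gamma)>d$.

If $\Phi\in H^{s,s}$ vanishes on the diagonal, then $\nabla_y\Phi=-\nabla_x\Phi$ there, and

$$
\Phi(x,x-v)=-\int_0^1v\cdot\nabla_y\Phi(x,x-rv)\,dr.
$$

The previous estimate applies to $\nabla_y\Phi$. Now apply these bounds to each $\Phi^{(n)}$ and sum, using $|\tau|^n\le C^n|v|^\gamma$ for $n\ge1$. □

Fix a small chart $U_0$ and a smooth vector field $\partial$ on $X$ which equals $\partial/\partial x^1$ on $U_0$. An *expansion* is a quadruple $\Phi=(\Phi_0,\Phi_1,\Phi_2,\Phi_3)$ of entire functions with values in $H^{s-1,s-1}$, $H^{s,s-1}$, $H^{s-1,s}$ and $H^{s,s}$, respectively. Its *value* is

$$
N_\Phi=\Phi_0[\tau]+\partial_xG\;\Phi_1[\tau]+\partial_yG\;\Phi_2[\tau]+\partial_x\partial_yG\;\Phi_3[\tau]. \tag{2.3}
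$$

Since $H^s\subset L^\infty$, the value belongs to $L^1(X\times X)$. It depends continuously on $\Phi$ for locally uniform convergence in $z$.

PROPOSITION 2.3. *Let $\Phi$ be an expansion such that $\Phi_3$ is reduced, with slope $S$. If $N_\Phi=0$ on $U_0\times U_0$, then $S=0$ on $U_0$.*

*More generally, let $\Phi'$ be a second such expansion, whose value $N'_{\Phi'}$ is formed with an operator $Q'$ having the same order and principal symbol. If $N_\Phi+N'_{\Phi'}=0$ on $U_0\times U_0$, then $S+S'=0$ on $U_0$.*

PROOF. We may assume that $\Phi$ is scalar. Take $\chi\in C_c^\infty(U_0)$ and a Schwartz function $\theta$ with $\hat\theta\in C_c^\infty(\mathbb R^d\setminus\{0\})$, and put

$$
\Theta_\varepsilon(x,y)=\varepsilon^{1-2s}\chi(x)\,\theta\big((x-y)/\varepsilon\big).
$$

Kernels paired with $\Theta_\varepsilon$ are understood to be multiplied by $\chi_1(x)\chi_1(y)$, where $\chi_1\in C_c^\infty(U_0)$ equals $1$ near the support of $\chi$. Let $b_1,b_2$ be the restrictions of $\Phi_1(0),\Phi_2(0)$ to the diagonal, and let $b=b_1-b_2$. We claim that

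$$
\lim_{\varepsilon\to0}\iint N_\Phi\Theta_\varepsilon=i\iint\chi(x)\hat\theta(-\omega)\big\{b\,\omega_1q+S\cdot\nabla_\omega(\omega_1^2q)\big\}\,d\omega\,dx. \tag{2.4}
$$

Let $N^{\mathrm{reg}}$ be obtained from (2.3) by replacing $G$ and $\tau$ with the smooth functions $G^{\mathrm{reg}}$ and $\tau-G^\sharp$. Then $N^{\mathrm{reg}}\in H^{s-1,s-1}$. The Fourier transform of $\Theta_\varepsilon$ is $\varepsilon^{1-2s+d}\hat\chi(\omega+\eta)\hat\theta(-\varepsilon\eta)$. It is supported where $|\eta|$ is comparable to $1/\varepsilon$, and

$$
\|\Theta_\varepsilon\|^2_{H^{1-s,1-s}}\le C\varepsilon^{2-4s+2d}\int|\hat\theta(-\varepsilon\eta)|^2\langle\eta\rangle^{4-4s}d\eta\le C\varepsilon^{d-2}. \tag{2.5}
$$

Thus $\Theta_\varepsilon$ tends weakly to zero in $H^{1-s,1-s}$, even when $d=2$, and $\iint N^{\mathrm{reg}}\Theta_\varepsilon\to0$.

Next, write

$$
N_\Phi-N^{\mathrm{reg}}=\partial_xG^\sharp\,\Phi_1[\tau]+\partial_yG^\sharp\,\Phi_2[\tau]+\partial_x\partial_yG^\sharp\,\Phi_3[\tau]+N^{\mathrm{err}}. \tag{2.6}
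$$

By (2.2),

$$
|N^{\mathrm{err}}|\le|x-y|^\lambda\sum_{i,n}C^{n+1}|\Phi_i^{(n)}|.
$$

The sum belongs to $L^2_x(L^p_y)$ with $p=d/(1-\gamma)$, since $H^{s-1}\subset L^p$. Hölder's inequality in $y$ yields

$$
\iint|N^{\mathrm{err}}\Theta_\varepsilon|\le C\varepsilon^{1-2s+\lambda+d-d/p}=C\varepsilon^{\lambda+\gamma-2s+d}\longrightarrow0.
$$

In the other terms of (2.6), put $v=x-y$ and replace $\Phi_1[\tau]$, $\Phi_2[\tau]$ and $\Phi_3[\tau]$ by $b_1(x)$, $b_2(x)$ and $v\cdot S(x)$. By Lemma 2.2 and (2.2), the error is at most

$$
C\varepsilon^{1-2s}\int|\theta(v/\varepsilon)|\,|v|^{\lambda-1+\gamma}\,dv=C'\varepsilon^{\lambda+\gamma-2s+d}\longrightarrow0.
$$

All moments of $\theta$ vanish, so we may now replace $G^\sharp$ by $G$. The kernels $\partial_xG$, $\partial_yG$ and $v^j\partial_x\partial_yG$ have symbols of order $1-2s$, with leading terms $i\omega_1q$, $-i\omega_1q$ and $i\partial_{\omega_j}(\omega_1^2q)$. The integral in $v$ of a kernel with symbol $\sigma_1$ against $\varepsilon^{1-2s}\theta(v/\varepsilon)$ equals

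$$
\varepsilon^{1-2s}\int\sigma_1(x,\omega/\varepsilon)\hat\theta(-\omega)\,d\omega.
$$

This proves (2.4).

If $N_\Phi=0$, the expression in braces in (2.4) vanishes for almost every $x$ and all $\omega\ne0$. Dividing by $\omega_1$ and using continuity, we get

$$
(b+2S_1)\,q+\omega_1\,S\cdot\nabla_\omega q=0.
$$

A nonzero $\omega$ with $\omega_1=0$ gives $b+2S_1=0$. Hence $S\cdot\nabla_\omega q=0$ for all $\omega\neq0$. If $S(x)\ne0$, Euler's identity at $\omega=S(x)$ gives $q(x,S(x))=0$, which is impossible.

Formula (2.4) involves $Q$ only through $q$. The second assertion therefore follows by adding the two limits. □

**3. Sobolev estimates of two-point functions.** Let $R_t=\operatorname{Ad}g_t$. This process preserves each simple ideal of $\mathfrak k$, and its restriction is driven by the corresponding component of $W$. In all arguments involving only $R$ we may therefore treat one ideal at a time, and we assume that $\mathfrak k$ is simple. Then $\sum_a(\operatorname{ad}e_a)^2=-c$ for some $c>0$, and the Itô form of (1.1) is

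$$
dR_t=R_t\operatorname{ad}(dW_t)-c\kappa R_t\,dt.
$$

Let $I=\sum_ae_a\otimes e_a$ and $\Omega=\sum_a\operatorname{ad}e_a\otimes\operatorname{ad}e_a$, and let $\operatorname{br}:\mathfrak k\otimes\mathfrak k\to\mathfrak k$ be the bracket. The tensor $I$ is Ad-invariant, and

$$
\Omega I=cI,\qquad \operatorname{br}I=0,\qquad \operatorname{br}(\operatorname{ad}\xi\otimes1)I=-c\,\xi. \tag{3.1}
$$

For $f\in L^2[0,T]$ and a smooth vector field $Z$ on $X$, define

$$
A^f(Z)=\sum_{j,a}\int_0^Tf(t)\Big(\int_X(Zw_j)\,R_te_a\,dx\Big)\,d\beta^{j,a}_t.
$$

Since $H^s\subset H^1$ and $R_t$ is orthogonal, the Burkholder–Davis–Gundy inequality gives

$$
\|A^f(Z)\|_{L^p(\mathbb P)}\le C_p\|f\|_{L^2}\|Z\|_{L^2},\qquad p<\infty. \tag{3.2}
$$

We write $A_t$ for $A^f$ when $f=1_{[0,t]}$. Formally $A_t=\nabla g_t\,g_t^{-1}$, but we do not assume that $g_t$ is differentiable. The stochastic Fubini theorem gives

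$$
\int_0^Tf(t)A_t\,dt=A^{Jf},\qquad Jf(t)=\int_t^Tf(r)\,dr. \tag{3.3}
$$

For $\chi\in C^\infty(X)$ we put $M^f(\chi)=A^f(\chi\partial)$, and we let $M^f_t(\chi)$ be the same integral stopped at time $t$. Covariations are computed from the identities

$$
\begin{aligned}
\sum_jw_j(x)\int F\,Zw_j&=\int Z_yG(x,y)F(y)\,dy,\\
\sum_j\int F\,Zw_j\int F'\,Z'w_j&=\iint Z_xZ'_yG(x,y)F(x)F'(y)\,dx\,dy.
\end{aligned} \tag{3.4}
$$

These hold for smooth $F,F'$, and hence by uniform approximation for continuous ones.

PROPOSITION 3.1. *Let $f$ be continuous. To each $Y\in L^2(\mathbb P)$ one can associate entire $H^{s,s}$-valued functions $\Psi_t^Y$ and an expansion $\Phi^Y$, with components in $\mathfrak k\otimes\mathfrak k$. They are linear and bounded in $Y$, uniformly in $t\le T$ and locally uniformly in $z$, and the following statements hold.*

(i) $E[Y\,(R_t(x)\otimes R_t(y))I]=\Psi^Y_t[\tau](x,y)$.

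(ii) *$\Phi_3^Y=\int_0^Tf(t)\Psi_t^Y\,dt$, and*

$$
E[Y\,M^f(\chi)\otimes M^1(\chi')]=\iint N_{\Phi^Y}(x,y)\chi(x)\chi'(y)\,dx\,dy.
$$

(iii) *The maps $Y\mapsto E[YA^f]$ and $Y\mapsto E[YA_t]$ are bounded into the one-forms of class $H^{s-1}$. On the diagonal,*

$$
\Psi^Y_t(z)=e^{czt}E[Y]\,I,\qquad \nabla_x\Psi^Y_t(0)=(\operatorname{ad}E[YA_t]\otimes1)I.
$$

PROOF. *Step 1: exponential vectors.* Let $u_t=\sum u^{j,a}(t)w_je_a$ be a finite sum with continuous deterministic coefficients. Let $Y$ be the Girsanov density which gives $W$ the drift $u$, and write $E^u=E[Y\,\cdot\,]$. Put $L(x)=\operatorname{ad}u_t(x)-c\kappa(x)$. For fixed $x,y,z$, solve

$$
\dot\rho=\rho L(x),\qquad \dot\Pi=\Pi\big\{L(x)\otimes1+1\otimes L(y)+(z+\kappa(x)+\kappa(y))\Omega\big\},
$$

starting from the identity operators. Define linear maps $\Xi_0,\Xi_1,\Lambda_0,\Lambda_1:\mathfrak k\to\mathfrak k\otimes\mathfrak k$, starting from zero, by

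$$
\begin{aligned}
\dot\Xi_0\xi&=\Xi_0L(x)\xi+\Pi(\xi\otimes\partial u(y)),&
\dot\Xi_1\xi&=\Xi_1L(x)\xi+\Pi\sum_a[e_a,\xi]\otimes e_a,\\
\dot\Lambda_0\xi&=\Lambda_0L(y)\xi+f\,\Pi(\partial u(x)\otimes\xi),&
\dot\Lambda_1\xi&=\Lambda_1L(y)\xi+f\,\Pi\sum_ae_a\otimes[e_a,\xi].
\end{aligned}
$$

Under $E^u$, the drift of $R_t$ is $R_tL$ and the drift of $M_t^f(\chi)$ is $f\int\chi R_t\partial u\,dx$. Therefore $E^uR_t=\rho$ and $E^uA^f=\int_0^Tf\rho\nabla u\,dt$. With $z=\tau(x,y)$, Itô's formula and (3.4) give

$$
\begin{aligned}
E^u[R_t(x)\otimes R_t(y)]&=\Pi,\\
E^u[R_t(x)\xi\otimes M^1_t(\chi')]&=\int(\Xi_0+\partial_yG\;\Xi_1)\xi\;\chi'(y)\,dy,\\
E^u[M^f_t(\chi)\otimes R_t(y)\xi]&=\int(\Lambda_0+\partial_xG\;\Lambda_1)\xi\;\chi(x)\,dx.
\end{aligned}
$$

Indeed, in each line the two sides solve the same linear equation. Applying Itô's formula to $M_t^f(\chi)\otimes M_t^1(\chi')$, we obtain (i) and (ii) with $\Psi_t=\Pi I$ and

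$$
\begin{aligned}
\Phi_0&=\int_0^T\big(f\,\Xi_0\,\partial u(x)+\Lambda_0\,\partial u(y)\big)dt,&
\Phi_1&=\int_0^T\Lambda_1\,\partial u(y)\,dt,\\
\Phi_2&=\int_0^Tf\,\Xi_1\,\partial u(x)\,dt,&
\Phi_3&=\int_0^Tf\,\Psi_t\,dt.
\end{aligned}
$$

By (3.1) and the invariance of $I$,

$$
\dot\Psi=\Pi\big(\operatorname{ad}(u(x)-u(y))\otimes1\big)I+cz\Psi.
$$

Hence $\Psi_t=e^{czt}I$ on the diagonal. Now take $z=0$ and differentiate in $x$ at $y=x$. There $\Pi=E^u[R_t\otimes R_t]$, and

$$
(R_t\otimes R_t)(\operatorname{ad}\xi\otimes1)I=(\operatorname{ad}(R_t\xi)\otimes1)I.
$$

Thus $\nabla_x\dot\Psi=(\operatorname{ad}(\rho\nabla u)\otimes1)I$, which gives the last identity in (iii).

*Step 2: general $Y$.* Expand $\Psi_t$, the $\Phi_i$, $\int_0^Tf\rho\nabla u$ and $\int_0^t\rho\nabla u$ in Picard series. The term of order $m$ is a sum of at most $C^{m+1}$ integrals over $0<t_1<\dots<t_m<T$. Each integrand is the product of the following factors:

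- a function of the times, bounded by $C^{m+1}$;
- $n\le m$ components of $u$ or of its first derivative, evaluated at $x$ or $y$ and at distinct times $t_{i_1}<\dots<t_{i_n}$;
- $m-n$ factors taken from $1,z,\kappa(x),\kappa(y)$.

The equations show that at most one differentiated factor occurs in each space variable. It occurs only in a variable for which the asserted Sobolev exponent is $s-1$. By repeated use of Lemma 2.1, the integrand is the image of $u_{t_{i_1}}\otimes\dots\otimes u_{t_{i_n}}$ under a linear map from the Hilbert tensor power $\mathfrak h^{\otimes n}$ to the asserted Sobolev space. This map has norm at most $C^{m+1}(1+|z|)^m$.

Every $Y\in L^2(\mathbb P)$ is a sum of iterated Itô integrals with kernels

$$
y_n\in L^2(\{t_1<\dots<t_n\};\mathfrak h^{\otimes n}),\qquad\sum_n\|y_n\|^2=\|Y\|_2^2.
$$

For the densities of Step 1, $y_n=u_{t_1}\otimes\dots\otimes u_{t_n}$. For general $Y$, define the series by substituting $y_n$ for this tensor. The Cauchy–Schwarz inequality gives

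$$
\int_{t_1<\dots<t_m}\|y_n(t_{i_1},\dots,t_{i_n})\|\,dt\le(T^m/m!)^{1/2}\,T^{(m-n)/2}\,\|Y\|_2.
$$

Each series is therefore dominated by

$$
\sum_mC^{m+1}(1+|z|)^m(m!)^{-1/2}\|Y\|_2.
$$

This proves that the sums are entire in $z$ and bounded in $Y$. Both sides of each identity in (i)–(iii) are continuous in $Y$, and the densities of Step 1 are total in $L^2(\mathbb P)$. So the identities hold for all $Y$. □

**4. Recovery of the path from its endpoint.** By (3.1) and Proposition 3.1(iii),

$$
\operatorname{br}\Psi^Y_t\ \text{ is reduced, with slope }\ -c\,E[YA_t]. \tag{4.1}
$$

PROOF OF THEOREM 1.1. Let $\mathcal O$ be the $\sigma$-field generated by $g_T|_U$. Call $f$ *observable* if $A^f(Z)$ is $\mathcal O$-measurable for every $Z$ supported in $U$. Equivalently, $E[YA^f]=0$ on $U$ whenever $Y\in L^2(\mathbb P)$ and $E[Y\mid\mathcal O]=0$. In Steps 1 and 2, $Y$ denotes any such variable.

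*Step 1: the function $1$ is observable.* Proposition 3.1(i) gives $\operatorname{br}\Psi^Y_T[\tau]=0$ on $U\times U$. By Lemma 2.2(ii), the slope vanishes on $U$. By (4.1), $E[YA_T]=0$ on $U$.

*Step 2: if a continuous $f$ is observable, so is $Jf$.* Take a small chart $U_0\subset U$. For $\chi,\chi'$ supported in $U_0$, the variable $M^f(\chi)\otimes M^1(\chi')$ is $\mathcal O$-measurable and square integrable. By Proposition 3.1(ii), the expansion $\operatorname{br}\Phi^Y$ has value zero on $U_0\times U_0$. By (4.1) and (3.3), its last component is reduced, with slope $-cE[YA^{Jf}]$. Proposition 2.3 shows that this slope vanishes on $U_0$, and such charts cover $U$.

It follows that $J^n1=(T-t)^n/n!$ is observable for all $n$. By (3.2) and the density of the polynomials, every $f\in L^2[0,T]$ is observable. In particular, the whole martingale $(A_t(Z))_{t\le T}$ is $\mathcal O$-measurable when $Z$ is supported in $U$.

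*Step 3: recovery of $g$.* Quadratic covariations are limits in probability of sums of products of increments, so they are also $\mathcal O$-measurable. By (3.4), the tensor covariation of $A(Z)$ and $A(Z')$ has the continuous time derivative

$$
\iint Z_xZ'_yG(x,y)\,(R_t(x)\otimes R_t(y))I\,dx\,dy. \tag{4.2}
$$

The tensor $(R_t(x)\otimes R_t(y))I$ represents the operator $R_t(x)R_t(y)^{-1}$. Write $x\sim y$ if this operator is $\mathcal O$-measurable for all $t$. This is an equivalence relation on $U$. Letting $Z$ and $Z'$ concentrate at distinct points $x$ and $y$, we see that $x\sim y$ whenever $\nabla_x\nabla_yG(x,y)\ne0$.

Fix $x\in U$ and a chart around it. The integrable function $y\mapsto\partial_x\partial_yG(x,y)$ cannot vanish on a punctured neighborhood of $x$, because its symbol has the nonzero leading term $\omega_1^2q$. So it is nonzero at some $y\in U\setminus\{x\}$. By continuity, $x'\sim y$ for all $x'$ near $x$. The equivalence classes are therefore open, and there is only one.

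We have recovered $\operatorname{Ad}(g_t(x)g_t(y)^{-1})$ on each simple ideal. Since $K$ is semisimple, $\operatorname{Ad}$ is a covering of its image. The path $t\mapsto g_t(x)g_t(y)^{-1}$ is the unique continuous lift starting from $1$, and so it is $\mathcal O$-measurable. □

**5. Singularity of heat kernel measures.** We shall use the following observation here and in Section 7. Suppose that $\int D_\xi F\,d\nu=\int F\delta\,d\nu$ for all cylindrical $F$. Apply this to $F(e^{r\xi}\,\cdot)$ and integrate in $r$. In total variation norm we obtain

$$
\|e^{r\xi}\nu-\nu\|\le|r|\,\|\delta\|_{L^1(\nu)}. \tag{5.1}
$$

PROOF OF THEOREM 1.2. If $h$ is constant, write $h=e^{T\xi}$ with $\xi\in\mathfrak k\subset\mathfrak h$. The process $g_te^{t\xi}$ solves (1.1) with driving noise $\int_0^t\operatorname{Ad}(e^{-r\xi})\,dW_r+t\xi$. The integral has the law of $W$. The classical Cameron–Martin theorem shows that $\nu_Th$ is equivalent to $\nu_T$, and inversion gives the same for left translates.

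Suppose now that $h(x)\ne h(y)$. By Theorem 1.1 at time $2T$, there is a Borel map $\Gamma:C(X,K)\to K$ such that

$$
\mathcal E=\{(g,g'):\Gamma(gg')=g(x)g(y)^{-1}\}
$$

has full measure for $\nu_T\otimes\nu_T$.

If $h\nu_T$ were not singular with respect to $\nu_T$, then by inversion neither would $\nu_Th^{-1}$ be. The measure $\nu_Th^{-1}\otimes h\nu_T$ would then charge $\mathcal E$. Hence there would be a pair $(g,g')\in\mathcal E$ with $(gh^{-1},hg')\in\mathcal E$. These pairs have the same product, so

$$
g(x)g(y)^{-1}=g(x)h(x)^{-1}h(y)g(y)^{-1},
$$

a contradiction. Right translates are treated by inversion.

The last assertion follows from (5.1), since $e^{r\xi}$ is nonconstant for small $r\neq0$. □

PROOF OF THEOREM 1.4. Toss a fair coin and run (1.1) with covariance $Q$ or $Q'$ according to the outcome. Let $\mathcal O=\sigma(g_T)$ on this enlarged space. Each expectation $E[Y\,\cdot\,]$ is now the average of two expectations to which Proposition 3.1 applies.

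Steps 1 and 2 of Section 4 remain valid. In Step 1 we add the two estimates given by Lemma 2.2(ii), and in Step 2 we use the second assertion of Proposition 2.3. Hence (4.2), formed with whichever kernel was chosen, is $\mathcal O$-measurable.

At $t=0$ it equals $(\iint Z_xZ_y'G)\,I$ or $(\iint Z_xZ'_yG')\,I$. These values differ for suitable $Z,Z'$. So the outcome of the toss is a function of $g_T$, which means that $\nu_T$ and $\nu'_T$ are singular. □

PROOF OF COROLLARY 1.5. Let $X=S^2$ and $K=SU(2)$, and fix $o\in X$. The map $g\mapsto(g\,g(o)^{-1},g(o))$ is a homeomorphism from $C(X,K)$ onto the product of the space of based maps with $K$. Hence $C(X,K)$ is connected and has fundamental group $\pi_3(K)=\mathbb Z$.

Let $\pi:\mathbf G\to C(X,K)$ be the universal covering, and let $\mathbf H=\pi^{-1}(H^s(X,K))$. The inclusion $H^s(X,K)\subset C(X,K)$ is a homotopy equivalence [12], so the Hilbert Lie group $\mathbf H$ is connected. Every $h\in\ker\pi$ is central and therefore satisfies (1.2).

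The heat kernel measure on $\mathbf G$ is the law of $\tilde g_T$, where $\tilde g$ is the lift of $g$ starting from the identity. Since $K$ is simply connected, $\tilde g_T$ is determined by $g_T$ and the path $t\mapsto g_t\,g_t(o)^{-1}$. By Theorem 1.1, $\tilde g_T=\Gamma(g_T)$ almost surely, for a Borel map $\Gamma$. The heat kernel measure is thus carried by $\{\tilde g:\tilde g=\Gamma(\pi\tilde g)\}$. This set is disjoint from its translate by any $h\in\ker\pi\setminus\{1\}$. □

**6. Nonclosability of the gradient.** We now carry out the induction of Section 4 in the graph of $D$. Formally, multiplying the whole path on the left by $e^{r\xi}$ changes $A_t$ at the rate $\nabla\xi+[\xi,A_t]$. This rate does not vanish at $t=0$, although $A_0=0$.

Accordingly, define a random linear map $B^f(Z):\mathfrak h\to\mathfrak k$ by

$$
B^f(Z)(w_je_a)=f(0)\Big(\int_XZw_j\,dx\Big)e_a+[e_a,A^f(w_jZ)]. \tag{6.1}
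$$

We have $\sum_j\|w_j\|_{L^2}^2=\int G(x,x)\,dx<\infty$. By (3.2), the second term in (6.1) has Hilbert–Schmidt norm at most $C_{p,Z}\|f\|_{L^2}$ in $L^p(\mathbb P)$, for every $p<\infty$.

PROOF OF THEOREM 1.3. Let $\mathcal R$ be the closure in $L^2(\mathbb P)\times L^2(\mathbb P;\mathfrak h)$ of the pairs $(F(g_T),DF(g_T))$ with $F$ cylindrical. By the chain rule and truncation, two elements $(F_1,F_1')$ and $(F_2,F_2')$ of $\mathcal R$ with finite fourth moments satisfy

$$
(F_1F_2,\;F_1F_2'+F_2F_1')\in\mathcal R. \tag{6.2}
$$

We claim that, componentwise,

$$
(A^f(Z),B^f(Z))\in\mathcal R\qquad\text{for all }Z\text{ and all }f=J^n1. \tag{6.3}
$$

Let $(Y,V)$ be orthogonal to $\mathcal R$, and write $V=\sum V^{j,a}w_je_a$. Put

$$
\widehat\Phi=\operatorname{br}\Big(\Phi^Y+\sum_{j,a}\big(w_j(x)\operatorname{ad}e_a\otimes1+w_j(y)\,1\otimes\operatorname{ad}e_a\big)\Phi^{V^{j,a}}\Big),
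$$

and define $\widehat\Psi_t$ in the same way. Since $\sum\|V^{j,a}\|_2^2<\infty$, each series $\sum_jw_j\otimes\Phi_i^{V^{j,a}}$ converges in the appropriate space $H^s\otimes H^{\alpha,\alpha'}$. By Lemma 2.1, $\widehat\Phi$ is an expansion and $\widehat\Psi_t$ is entire with values in $H^{s,s}$. Proposition 3.1(iii) and (3.1) show that $\widehat\Psi_t$ is reduced, with slope $-c\,\ell_t$, where

$$
\ell_t=E[YA_t]+\nabla E[V]+\sum_{j,a}w_j\big[e_a,E[V^{j,a}A_t]\big].
$$

The pairing of $(Y,V)$ with $(A^1(Z),B^1(Z))$ is $\int\ell_T(Z)\,dx$. Since $Jf(0)=\int_0^Tf$, its pairing with $(A^{Jf}(Z),B^{Jf}(Z))$ is $\int_0^Tf(t)\int\ell_t(Z)\,dx\,dt$.

Orthogonality to the cylindrical function $\operatorname{br}(R_T(x)\otimes R_T(y))I$ and its gradient says that $\widehat\Psi_T[\tau]=0$. Lemma 2.2(ii) gives $\ell_T=0$. Since $(Y,V)$ is arbitrary, (6.3) holds for $f=1$.

Assume (6.3) for some $f$. Apply (6.2) to $[M^f(\chi),M^1(\chi')]$ and pair the result with $(Y,V)$. By Proposition 3.1(ii) and (6.1), we obtain

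$$
N_{\widehat\Phi}+\sum_{j,a}\Big(f(0)\,\partial w_j(x)\big[e_a,E[V^{j,a}M^1](y)\big]+\partial w_j(y)\big[E[V^{j,a}M^f](x),e_a\big]\Big)=0.
$$

The sum belongs to $H^{s-1,s-1}$ by Proposition 3.1(iii), so it can be included in $\widehat\Phi_0$. Proposition 2.3, applied in each chart, gives $\int_0^Tf\ell_t\,dt=0$. This proves (6.3) for $Jf$ and completes the induction.

Finally, take $f_n(t)=(1-t/T)^n$, which is a multiple of $J^n1$. We have $f_n(0)=1$ and $\|f_n\|_{L^2}\to0$. Hence $A^{f_n}(Z)\to0$ in $L^2(\mathbb P)$, while $B^{f_n}(Z)$ converges to the deterministic map $\xi\mapsto\int Z\xi\,dx$. This map is nonzero when $\operatorname{div}Z\ne0$. So $\mathcal R$ is not the graph of an operator. □

**7. A Cameron–Martin theorem on current groups.** The measure will be the law of an infinite product of independent factors of increasing frequency. A left translation is absorbed one factor at a time. The variation of each factor depends only on the preceding ones, as in the adapted shifts of Girsanov's theorem.

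PROOF OF THEOREM 1.6. We first construct a measure $\mu_0$ satisfying (1.3). Embed $X$ in a torus $\mathbb T^m$. Functions of class $C^k$ extend boundedly from $X$ to $\mathbb T^m$, and (1.3) passes to image measures by conditional expectation. It therefore suffices to construct $\mu_0$ on the torus.

For an integer $l\geq r$ to be chosen, consider the Banach algebra norms

$$
\|\xi\|_j=\sum_{n\in\mathbb Z^m}(1+2^{-j}|n|)^l\,|\hat\xi(n)|,\qquad j\ge1,
$$

on matrix-valued functions. With $k=l+m+1$ we have $\|\xi\|_1\le C\|\xi\|_{C^k}$. If $P_j$ is the projection onto the frequencies $|n|\le2^j$, then

$$
\|\xi\|_{j+1}\le\|\xi\|_j,\qquad\|(1-P_j)\xi\|_{j+1}\le(3/4)^l\|\xi\|_j. \tag{7.1}
$$

Let $(v_{j,i})_i$ be the basis of the $\mathfrak k$-valued range of $P_j$ formed by the functions $\cos(n\cdot x)e_a$ and $\sin(n\cdot x)e_a$. Let $\eta_{j,i}$ be independent variables with density $\varphi(t)$ proportional to $\exp(-1/(1-t^2))$ on $(-1,1)$. For small $\varepsilon>0$, put

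$$
\varepsilon_j=\varepsilon2^{-j(m+r+1)},\qquad\zeta_j=\varepsilon_j\sum_i\eta_{j,i}v_{j,i},\qquad\psi_N=e^{\zeta_1}\cdots e^{\zeta_N}.
$$

Then $\|\zeta_j\|_j\le C_l\varepsilon$ and $\|\zeta_j\|_{C^r}\le C\varepsilon2^{-j}$. So $\psi_N$ converges in $C^r$ to a limit $\psi$. Let $\mu_0$ be its law.

Given $\xi_0=\xi$, define recursively $a_j=P_j\xi_{j-1}$ and

$$
\xi_j=e^{-\zeta_j}\Big(\xi_{j-1}e^{\zeta_j}-\frac d{dt}\Big|_{t=0}e^{\zeta_j+ta_j}\Big).
$$

These functions are $\mathfrak k$-valued, and $a_j$ depends only on $\zeta_1,\dots,\zeta_{j-1}$. The exponential series gives

$$
\|\xi_j-(1-P_j)\xi_{j-1}\|_j\le C_l\varepsilon\|\xi_{j-1}\|_j.
$$

By (7.1) we may choose first $l$ and then $\varepsilon$ so that

$$
\|\xi_j\|_{j+1}\le2^{-j(m+r+2)}\|\xi\|_1. \tag{7.2}
$$

Write $a_j=\sum_ia_{j,i}v_{j,i}$. The recursion telescopes to

$$
\xi\psi_N=\sum_{j\le N}\varepsilon_j^{-1}\sum_ia_{j,i}\frac{\partial\psi_N}{\partial\eta_{j,i}}+\psi_N\xi_N.
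$$

Integrate by parts in the variables $\eta_{j,i}$ and let $N\to\infty$. We get $E[D_\xi F(\psi)]=E[F(\psi)\delta_0]$, where

$$
\delta_0=-\sum_j\varepsilon_j^{-1}\sum_ia_{j,i}\,(\log\varphi)'(\eta_{j,i}).
$$

By (7.2), $\varepsilon_j^{-1}\sum_i|a_{j,i}|\le C2^{-j}\|\xi\|_1$. The variable $(\log\varphi)'(\eta_{j,i})$ has all moments and is independent of $a_j$. The conditional Minkowski inequality shows that the series converges in every $L^p$, which justifies the limit, and that $\|\delta_0\|_{L^p}\le C_p\|\xi\|_{C^k}$. Thus $\mu_0$ satisfies (1.3).

We return to $X$. By (5.1), the map $h\mapsto h\mu_0$ is continuous in total variation on $C^k(X,K)$. Choose a dense sequence $(h_n)$ in this group, and let $b_n$ be the norm of $\operatorname{Ad}h_n^{-1}$ on $C^k(X,\mathfrak k)$. Define the probability measure $\mu_1=\sum_nc_n\,h_n\mu_0$, with $c_n$ proportional to $2^{-n}e^{-b_n}$.

A $\mu_1$-null set is null for every $h_n\mu_0$, and hence by continuity for every $h\mu_0$. So $\mu_1$ is left quasi-invariant. The measure $h_n\mu_0$ satisfies (1.3) with constant $C_pb_n$, and $\sum_nc_nb_n^p<\infty$. Hence $\mu_1$ satisfies (1.3).

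Finally, let $\mu$ be the law of $\psi'(\psi'')^{-1}$, where $\psi'$ and $\psi''$ are independent with law $\mu_1$. It inherits left quasi-invariance and (1.3). Being invariant under inversion, it is also right quasi-invariant. □

**8. Two remarks on the hypotheses.** The first remark is that Theorem 1.1 is sharp. The constant factor cannot be recovered. Indeed, if $k_t$ is a smooth path in $K$ with $k_0=k_T=1$, the first argument in the proof of Theorem 1.2 shows that $(g_tk_t)$ and $(g_t)$ have equivalent laws, and they have the same endpoint. The theorem also fails for the standard covariances in dimension one, since it would contradict Driver's theorem [3] through the argument of Section 5. In that dimension the bound $\varepsilon^{d-2}$ in (2.5) is no longer uniform.

The second remark concerns what is left open. The Ad-invariance of the inner product is used in (4.1), so our proof does not cover the complex groups $C(X,K^{\mathbb C})$, which are also considered in [13]. The measure in Theorem 1.6 depends on auxiliary choices. It settles the existence of quasi-invariant measures, but we do not know whether one can be attached canonically to the Riemannian structure of $X$.
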